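\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Oo}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Ex}{\operatorname{E}}
\newcommand{\Dx}{\operatorname{D}}
\newcommand{\ex}{\mathrm e}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ndeg}{\operatorname{ndeg}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corU}{Corollary}
\theoremstyle{remark}
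\newtheorem*{questions}{Questions}

\begin{document}

\title{The Perfect Hull of a Hardy Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a continuous germ lies in all maximal Hardy fields as soon as it is comparable with every element of every analytic Hardy field. This strengthens a theorem of Aschenbrenner, van den Dries, and van der Hoeven, and implies that the intersection of all maximal Hardy fields is closed under compositional inversion. We also determine the intersections of the maximal, the maximal smooth, and the maximal analytic extensions of a given Hardy field, with no boundedness assumption. They need not agree, and need not be differentially algebraic over the given field.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent
Du Bois-Reymond proposed to rank real functions by their behavior near $+\infty$, with $f\le g$ if $f(t)\le g(t)$ for all large $t$. On the ring $\Cc$ of germs of continuous functions this ordering is far from total. Hardy \cite{Ha} showed that it is total on the germs of logarithmic-exponential functions. It is in fact total on every \emph{Hardy field}: a subfield of $\Cc$ which consists of differentiable germs and is closed under differentiation. A germ is \emph{hardian} if it belongs to some Hardy field. Two hardian germs need not be comparable, so there are many maximal Hardy fields.

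Boshernitzan \cite{B81,B82} studied the intersection $\Ex$ of all maximal Hardy fields, together with the intersections $\Ex^\infty$ and $\Ex^\omega$ of all maximal smooth and all maximal analytic Hardy fields. His conjecture that $\Ex=\Ex^\infty=\Ex^\omega$ was proved by Aschenbrenner, van den Dries, and van der Hoeven \cite[Theorem~A]{RDC}. A germ in $\Ex^\omega$ shares a Hardy field with each analytic hardian germ, and so is comparable with it. We show that comparability alone is enough:

\begin{theoremA}
Let $f\in\Cc$, and suppose $f\le g$ or $g\le f$ for each analytic hardian germ $g$. Then $f$ lies in all maximal Hardy fields.
\end{theoremA}

\noindent
The converse is clear, so this characterizes $\Ex$. The germ $f$ is not assumed to be differentiable, yet it turns out to be analytic and differentially algebraic. Since comparability passes to compositional inverses, we obtain:

\begin{corU}
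The germs in $\Ex$ that tend to $+\infty$ form a group under composition.
\end{corU}

\noindent
Closure under composition is due to Boshernitzan \cite{B81}. As far as we know, closure under inversion has been open since then.

We next replace $\Q$ by an arbitrary Hardy field $H$. The \emph{perfect hull} $\Ex(H)$ is the intersection of the maximal Hardy fields containing $H$. For smooth or analytic $H$ one defines $\Ex^\infty(H)$ and $\Ex^\omega(H)$ in the same way. The elements of $\Ex(H)$ that are differentially algebraic over $H$ form a Hardy field $\Dx(H)$. If $H$ is \emph{bounded}, that is, has an upper bound in $\Cc$, then all these fields agree \cite[Corollary~6.7]{RDC}. For unbounded $H$ it is asked in \cite[Section~6]{RDC} whether $\Ex(H)\subseteq\Ex^\infty(H)\subseteq\Ex^\omega(H)$, and, following \cite[p.~144]{B82}, whether $\Dx(H)=\Ex(H)$. The next theorem determines these fields.

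\begin{theoremB}
Let $H$ be a Hardy field.
\begin{enumerate}
\item[\textup{(i)}] If $H$ is unbounded, then $\Ex(H)$ consists of the $f\in\Cc$ such that for every $\epsilon>0$ in $H$ there is a $g\in\Dx(H)$ with $|f-g|\le\epsilon$.
\item[\textup{(ii)}] If $r\in\{\infty,\omega\}$ and $H\subseteq\Cc^r$, then $\Ex^r(H)=\Ex(H)\cap\Cc^r$.
\end{enumerate}
\end{theoremB}

\noindent
Thus $\Dx(H)$ is always dense in $\Ex(H)$. Nevertheless, the questions above have negative answers:

\begin{theoremC}
Every bounded Hardy field is contained in $\Ex(H)$ for some analytic Hardy field $H$. There is an analytic Hardy field $H$ with
$$\Dx(H)\ \subsetneq\ \Ex^\omega(H)\ \subsetneq\ \Ex^\infty(H)\ \subsetneq\ \Ex(H).$$
\end{theoremC}

\noindent
No set-theoretic hypothesis beyond ZFC is needed here. It follows that maximal analytic and maximal smooth Hardy fields need not be maximal Hardy fields, a point left open in the introductions of \cite{AvdD,fgh}. Theorem~A also has a version over a base field $H$ (Theorem~\ref{thm:A}), but we prove this only for countable $H$.

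\subsection*{The methods and their origins}
Theorems A and B rest on the main theorem of \cite{MHF} about maximal Hardy fields. For Theorem~A we construct a hardian germ that passes infinitely often from one side of a given cut to the other. We analyze cuts by alternately subtracting a best approximation and taking a logarithmic derivative, a device from the proof of [ADH, 16.1.1]. Glueing with step functions, and modifying an iterated logarithmic derivative and then integrating back, are techniques of Sj\"odin \cite{Sj} and of \cite{fgh}, where they serve to fill countable gaps. What we add is that any cut can be crossed in both directions, at times as late as we please.

Adding a very small oscillating germ to a differentially transcendental one is an idea of Boshernitzan \cite{B82}; see also \cite[Section~5]{Omega} and \cite[Section~7]{Second}. For Theorem~B we combine it with a Hensel type lemma whose solution is the same germ in all maximal Hardy fields. The transfinite construction for Theorem~C is modeled on \cite[Corollary~2.7]{AvdD} and a remark there credited to V.~Fischer.

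\subsection*{Organization of the paper}
Section~\ref{sec:prelim} states the results we quote. Section~\ref{sec:cuts} analyzes cuts, Section~\ref{sec:routes} shows how to cross them, and Section~\ref{sec:A} derives Theorem~A and its corollary. Sections~\ref{sec:B} and~\ref{sec:C} prove Theorems~B and~C, and do not depend on Sections~\ref{sec:cuts}--\ref{sec:A}.

\subsection*{Notations and conventions}
Our terminology is that of [ADH] and \cite{RDC}. The letters $i,j,k,m,n$ denote elements of $\N=\{0,1,2,\dots\}$. We write $\Cc^n$, $\Cc^\infty$, $\Cc^\omega$ for the rings of germs of $n$ times continuously differentiable, smooth, and analytic functions, and $\Cc^{<\infty}:=\bigcap_n\Cc^n$. The germ of the identity function is $x$. For $f,g\in\Cc$, the relation $f<_{\ex}g$ means that $f(t)<g(t)$ eventually. Also, $f\preceq g$ means $f=O(g)$, and $f\prec g$ means that $g$ is a unit and $f/g\to0$. As usual, $f\asymp g$ means $f\preceq g\preceq f$, and $f\sim g$ means $f-g\prec g$. We say that $g$ \emph{crosses} $f$ if neither $f\le g$ nor $g\le f$. We put $f^\dagger:=f'/f$, and $H^>:=\{h\in H:h>0\}$ for an ordered field $H$. We shorten ``differentially'' to ``d-''.

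\section{Preliminaries}\label{sec:prelim}

\noindent
Throughout this section $H$ is a Hardy field.

\subsection*{Hardy fields}
A germ is \emph{$H$-hardian} if it lies in a Hardy field extension of $H$. If $g\in\Cc^{<\infty}$ and $P(g)$ is a unit of $\Cc$ for each nonzero $P\in H\{Y\}$, then $g$ is $H$-hardian and d-transcendental over $H$; similarly for families of germs.

Call $g\in H$ \emph{integrable} if $\int^\infty|g|<\infty$. We shall use the following standard facts about $f,g\in H$ (see \cite{Ros}):
\begin{align}
f\preceq1,\ g\text{ not integrable}\ &\Longrightarrow\ f'\prec g,\label{eq:int}\\
f\preceq g\prec1\ \Longrightarrow\ f'\preceq g',\qquad f\sim g\succ1\ &\Longrightarrow\ f'\sim g',\label{eq:hop}\\
0\ne f\prec g\ &\Longrightarrow\ f^\dagger<g^\dagger.\label{eq:dag}
\end{align}
In particular $f\preceq1$ gives $f'\prec1$, and so by \eqref{eq:hop} and induction,
\begin{equation}\label{eq:pow}
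g\prec1,\ f\preceq g^{k+1}\ \Longrightarrow\ f^{(k)}\preceq g.
\end{equation}

\subsection*{Maximal Hardy fields}
Let $r$ range over the three symbols ${<}\infty$, $\infty$, $\omega$. A Hardy field is \emph{$\Cc^r$-maximal} if it is maximal among the Hardy fields contained in $\Cc^r$. For $H\subseteq\Cc^r$, the intersection of the $\Cc^r$-maximal extensions of $H$ is $\Ex^r(H)$; thus $\Ex^{<\infty}(H)=\Ex(H)$. A Hardy field is \emph{d-maximal} if it has no proper d-algebraic Hardy field extension. Let $\Dx(H)$ be the intersection of the d-maximal extensions of $H$, and call $H$ \emph{d-perfect} if $\Dx(H)=H$. We quote the results of \cite{MHF} in the form given in \cite[Proposition~1.2, Theorem~1.3]{RDC}.

\begin{theorem}\label{thm:mhf}
\textup{(i)} Each d-maximal Hardy field $M$ contains $\R$ and is a Liouville closed, $\omega$-free, newtonian $H$-field. If $P\in M\{Y\}$ takes opposite signs at $a<b$ in $M$, then $P$ has a zero in $M$ between $a$ and $b$.

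\textup{(ii)} If $H\subseteq\Cc^r$, then every d-algebraic Hardy field extension of $H$ lies in $\Cc^r$. Hence $\Cc^r$-maximal Hardy fields are d-maximal.
\end{theorem}

\noindent
So d-perfect Hardy fields are real closed, and are closed under exponentiation and under taking primitives. The next result is used only from Section~\ref{sec:B} on.

\begin{prop}[{\cite[Lemma~1.1, Corollaries~6.6, 6.7]{RDC}}]\label{prop:rdc}
Let $H\subseteq\Cc^r$. Then $\Dx(H)$ is the set of elements of $\Ex^r(H)$ that are d-algebraic over $H$. If $H$ is bounded, then $\Dx(H)=\Ex^r(H)$.
\end{prop}

\subsection*{Bounded and unbounded Hardy fields}
Let $\mathfrak b$ be the least cardinality of an unbounded subset of $\Cc$, and let $\mathfrak c:=2^{\aleph_0}$. Then $\aleph_1\le\mathfrak b\le\mathfrak c$, and a union of fewer than $\mathfrak b$ bounded sets is bounded.

\begin{lemma}\label{lem:bdd}
Suppose $H$ is bounded. Then every d-algebraic Hardy field extension of $H$ is bounded, and so is $H\langle f\rangle$ for every $H$-hardian $f$. For each $\phi\in\Cc$ there is an analytic $H$-hardian $y\ge\phi$ with $y>H$ that is d-transcendental over $H$.
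\end{lemma}

\noindent
This is \cite[Lemma~2.1]{AvdD}, together with \cite[Corollary~2.5]{AvdD} applied to a d-maximal d-algebraic extension of $H$. It shows that $\Cc^r$-maximal Hardy fields are unbounded.

\begin{lemma}\label{lem:unb}
Suppose $H$ is unbounded. Then $H$ is cofinal in each of its Hardy field extensions, and each countable subset of $H^>$ has a lower bound in $H^>$. If $u\in\Cc$ and $|u|\le\epsilon$ for all $\epsilon\in H^>$, then $u=0$.
\end{lemma}
\begin{proof}
The first statement is clear, and the second holds since countable sets are bounded. For the third, suppose $u(t_n)\neq0$ for a strictly increasing sequence $t_n\to\infty$. Take a continuous $\phi$ with $\phi\ge1/|u(t_{n+1})|$ on $[t_n,t_{n+1}]$ for all $n$. Each $h>\R$ in $H$ is eventually increasing and satisfies $|u|\le1/h$. So $h\le h(t_{n+1})\le\phi$ on $[t_n,t_{n+1}]$ for large $n$. Thus $H$ is bounded, a contradiction.
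\end{proof}

\subsection*{Negligible germs}
Call $u\in\Cc^{<\infty}$ \emph{negligible for $H$} if $u^{(k)}\prec h$ for all $k$ and all $h\in H^\times$. By \eqref{eq:pow}, if $x\in H$, $u$ is $H$-hardian, and $u\prec h$ for all $h\in H^\times$, then $u$ is negligible for $H$. Taylor expansion gives, as in \cite[Lemma~2.3]{AvdD}:

\begin{lemma}\label{lem:pert}
Let $P\in H\{Y_1,\dots,Y_m\}$ and $f\in H^m$ with $P(f)\ne0$. If $u_1,\dots,u_m$ are negligible for $H$, then $P(f_1+u_1,\dots,f_m+u_m)\sim P(f)$.
\end{lemma}

\noindent
We also need Whitney's approximation theorem, in the form \cite[Corollary~1.8]{AvdD}:

\begin{theorem}\label{thm:whitney}
For all $f\in\Cc^{<\infty}$ and $\epsilon>_{\ex}0$ in $\Cc$ there is a $g\in\Cc^\omega$ such that $|(f-g)^{(k)}|<_{\ex}\epsilon$ for all $k$.
\end{theorem}

\noindent
If $H$ is bounded, then $\epsilon$ can be taken so small that $f-g$ is negligible for $H$.

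\begin{cor}\label{cor:ancross}
Suppose $H$ is bounded, and $g$ is $H$-hardian, d-transcendental over $H$, and crosses $f\in\Cc$. Then some analytic $H$-hardian germ crosses $f$.
\end{cor}
\begin{proof}
Take $t_n\to\infty$ such that the numbers $(g-f)(t_n)$ are nonzero and alternate in sign. Since $H\langle g\rangle$ is bounded, there is an analytic $g^*$ such that $g^*-g$ is negligible for $H\langle g\rangle$ and $|(g^*-g)(t_n)|<|(g-f)(t_n)|$ for large $n$. Then $g^*$ crosses $f$, and is $H$-hardian by Lemma~\ref{lem:pert}.
\end{proof}

\section{Resolving a Cut}\label{sec:cuts}

\noindent
\emph{In this section and the next, $M$ is a d-maximal Hardy field with valuation ring $\Oo=\{h\in M:h\preceq1\}$.} By a \emph{cut} we mean a partition $p$ of $M$ into two nonempty \emph{sides}, the lower one downward closed and without largest element, the upper one without least element. We write $a<p$ and $p<b$ for membership in the two sides, and then call $[a,b]$ an \emph{interval around $p$}. A statement holds \emph{near $p$} if it holds for all elements of some interval around $p$.

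A \emph{center} of $p$ is a $b\in M$ such that $b+h$ and $b+\lambda h$ lie on the same side of $p$, for all $h\in M$ and $\lambda\in\R^>$. In that case $b+h_1$ and $b+h_2$ lie on the same side whenever $h_1\asymp h_2$ have the same sign.

\subsection*{Cuts without a center}
These are handled by the theory of Newton degree.

\begin{lemma}\label{lem:nocenter}
Suppose $p$ has no center, and let $P\in M\{Y\}$ be nonzero of order at most $n$. Then there are $a,\fm,\ell\in M$ with $\fm>0$, $\ell>\R$, and $P(a)\ne0$, such that $a+\fm\Oo$ contains an interval around $p$ and
$$P(a+\fm Y)\ =\ P(a)\big(1+R(Y,\delta Y,\dots,\delta^nY)\big).$$
Here $\delta$ is the derivation $h\mapsto h'/\ell'$, and $R$ is a polynomial over $M$ with all coefficients $\prec1$.
\end{lemma}
\begin{proof}
Let $y$ realize $p$ in an ordered field extension of $M$. We give this field the valuation $v$ of the convex hull of $\R$, so its residue field is $\R$. Let $b\in M$. Since $b$ is not a center, $y-b\asymp h$ for some $h\in M^\times$, and we can arrange $y-b\sim h$. Hence $v(y-M)$ has no largest element, and $y$ is a pseudolimit of a divergent pc-sequence in $M$. By [ADH, 11.4.1] this sequence also has a pseudolimit $\hat y$ in an immediate asymptotic extension of $M$, and $v(\hat y-a)=v(y-a)$ for all $a\in M$.

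Recall from [ADH, 11.4] that $Z(M,\hat y)$ is the set of nonzero $Q\in M\{Y\}$ with $\ndeg_{\prec\mathfrak v}Q_{+a}\ge1$ for all $a\in M$ and $\mathfrak v\in M^\times$ such that $a-\hat y\prec\mathfrak v$. If this set is nonempty, then $M$ has a proper immediate d-algebraic asymptotic extension [ADH, 11.4.8]. But an $\omega$-free newtonian d-valued field with divisible value group has no such extension [ADH, 14.0.2]. So $P\notin Z(M,\hat y)$, and we get $a\in M$ and $\fm\in M^>$ with $y-a\asymp\fm$ and $\ndeg P_{+a,\times\fm}=0$.

This means that for some active $\phi>0$, the constant term of $P^\phi_{+a,\times\fm}$ strictly dominates its other coefficients. Active elements are not integrable, so $\phi=\ell'$ with $\ell>\R$ in $M$.
\end{proof}

\subsection*{The derived cut}
Let $b$ be a center of $p$. Put $s:=1$ if $b<p$ and $s:=-1$ otherwise, and let $q$ be the image of $p$ under $h\mapsto s(h-b)$. Then $0<q$, and $\{h:|h|<q\}$ is a convex subgroup of $M$. Translation by an element of this subgroup preserves $p$. If $c,d\in M^>$ and $c<q<d$, then $c\prec d$, and so $c^\dagger<d^\dagger$ by \eqref{eq:dag}. Each element of $M$ is $z^\dagger$ for some $z\in M^>$, so we can define $q^\dagger$ by
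$$z^\dagger<q^\dagger\ :\Longleftrightarrow\ z<q\qquad(z\in M^>).$$
Each integrable element of $M$ is $z^\dagger$ with $z\asymp1$. Hence translation by integrable elements preserves $q^\dagger$. In particular the sides of $q^\dagger$ have no endpoints, and $q^\dagger$ is a cut.

We iterate this, starting with $p_0:=p$. If $p_n$ has a center, choose one, $b_n$, let $s_n$, $q_n$ be as above, and put $p_{n+1}:=q_n^\dagger$. This \emph{resolution} of $p$ either stops at a cut without center or is infinite.

\begin{lemma}\label{lem:active}
If the resolution is infinite and $n\ge1$, then some non-integrable $\alpha\in M^>$ lies below $q_n$.
\end{lemma}
\begin{proof}
Translation by integrable elements preserves $p_n$, so these elements lie below $q_n$. If the lemma fails, then the elements of $M^>$ below $q_n$ are therefore exactly the integrable ones. Write $b_{n+1}=z^\dagger$ with $z>0$, and take $w\in M^>$ with $w\not\asymp1$ and $w'=\pm z$. Exactly one of $zw^{-1/2}=\pm2(w^{1/2})'$ and $zw^{-2}=\mp(1/w)'$ is integrable. So $b_{n+1}-\frac12w^\dagger$ and $b_{n+1}-2w^\dagger$ lie on different sides of $p_{n+1}$. This is impossible, since $b_{n+1}$ is a center.
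\end{proof}

\subsection*{Regular resolutions}
Call a resolution \emph{regular} if it is infinite and the conclusion of Lemma~\ref{lem:active} holds for $n=0$ too. Deleting the first step of an infinite resolution of $p$ gives a regular resolution of $p_1$. \emph{In the rest of this section the resolution of $p$ is regular.}

\begin{lemma}\label{lem:reg}
\textup{(i)} For all $c,d\in M^>$ with $c<q_n<d$ there are $c_1,d_1\in M^>$ with $c\prec c_1<q_n<d_1\prec d$.

\textup{(ii)} There is a non-integrable $\alpha_n\in M^>$ with $\alpha_n<q_n$ and $\alpha_n^\dagger-b_{n+1}\preceq\alpha_n$.
\end{lemma}
\begin{proof}
Regularity gives $\gamma\succ1$ in $M^>$ with $\gamma^\dagger<q_{n+1}$. Translation by $\gamma^\dagger$ preserves $p_{n+1}$, so multiplication by $\gamma$ preserves $q_n$. For (i), take $c_1:=c\gamma$ and $d_1:=d/\gamma$.

For (ii), take a non-integrable $\alpha\in M^>$ below $q_n$. If $z\succ\alpha$, then $(\alpha/z)'\prec\alpha$ by \eqref{eq:int}, that is, $z^\dagger-\alpha^\dagger\prec z$. Put $e:=|\alpha^\dagger-b_{n+1}|$. If $e>q_n$, then $e\succ\alpha$, so $e^\dagger-b_{n+1}\sim\alpha^\dagger-b_{n+1}$, while $\alpha^\dagger<p_{n+1}<e^\dagger$. This is impossible, since $b_{n+1}$ is a center. So $e<q_n$, and $\alpha_n:=\gamma(\alpha+e)$ has the desired properties.
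\end{proof}

\noindent
Fix such $\alpha_n$ and put $\beta_n:=(\alpha_n^\dagger-b_{n+1})/\alpha_n\in\Oo$. For a germ or function $g$ we define $z_n=z_n(g)$ by
\begin{equation}\label{eq:coord}
z_0\ =\ s_0(g-b_0),\qquad z_n^\dagger\ =\ b_{n+1}+s_{n+1}z_{n+1},
\end{equation}
where $z_{n+1}$ is defined if $z_n$ is positive and differentiable. With $w:=\alpha_n/z_n$ we then have
\begin{equation}\label{eq:ratio}
s_{n+1}z_{n+1}/z_n\ =\ \beta_nw-w'/\alpha_n.
\end{equation}

\begin{cor}\label{cor:near}
\textup{(i)} Let $c,d\in M^>$ with $c<q_n<d$. For all $h\in M$ near $p$, the germs $z_0(h),\dots,z_n(h)$ are defined and positive, $c\prec z_n(h)\prec d$, and $z_{n+1}(h)\prec z_n(h)$.

\textup{(ii)} Let $U$ be an interval around $p$, and choose a side of $p$. For all $\theta$ near $q_n$ on a suitable side of $q_n$, every $h\in M$ with $z_n(h)=\theta$ lies in $U$, on the chosen side of $p$.
\end{cor}
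\begin{proof}
Let $c,c_1,d_1,d$ be as in Lemma~\ref{lem:reg}(i), and let $z\in M^>$. By \eqref{eq:dag},
$$c_1\le z\le d_1\ \Rightarrow\ c^\dagger<z^\dagger<d^\dagger,\qquad c_1^\dagger\le z^\dagger\le d_1^\dagger\ \Rightarrow\ c\prec z\prec d.$$
So $z$ is near $q_n$ iff $z^\dagger$ is near $p_{n+1}$, and the sides correspond by definition. Induction on $n$ now gives everything except $z_{n+1}(h)\prec z_n(h)$. For $h$ near $p$ we have $w:=\alpha_n/z_n(h)\prec1$, so this last claim follows from \eqref{eq:ratio} and \eqref{eq:int}.
\end{proof}

\section{Crossing a Cut}\label{sec:routes}

\noindent
In this section ``function'' means ``continuous function $\R\to\R$'', and $K$ is a countable Hardy subfield of $M$. We fix a representative for each germ in $M$, denoted by the same letter. Any finite number of identities, inequalities, and $\Cc^n$-properties of germs hold for these representatives on a common half-line. A formula that makes sense only on a half-line stands for any function that agrees with it far out.

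\subsection*{Routes}
A \emph{condition} is a property of a function $g$ at a point $t$ that depends only on $t$ and on the values of $g$ in a neighborhood of $t$. A \emph{route through $p$ over $K$} consists of nonempty sets $U_j\subseteq M$ and conditions $\Sigma_j$ ($j\in\N$) with the following two properties.
\begin{enumerate}
\item[(R1)] Let $g$ be a function with germ in $U_j$, and choose a side of $p$. For every sufficiently large $T$ there is a function $\tilde g$ that equals $g$ on $(-\infty,T]$, satisfies $\Sigma_0,\dots,\Sigma_j$ at each $t\ge T$, and has its germ in $U_{j+1}$, on the chosen side of $p$.
\item[(R2)] If a function satisfies each $\Sigma_j$ eventually, then its germ is $K$-hardian and d-transcendental over $K$.
\end{enumerate}
A route over $K$ is also a route over each Hardy subfield of $K$, so we may enlarge $K$ when constructing one. Routes are used as follows.

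\begin{lemma}\label{lem:fusion}
Suppose $f\in\Cc$ satisfies $a\le f\le b$ whenever $a<p<b$, and there is a route through $p$ over $K$. Then some $K$-hardian germ crosses $f$.
\end{lemma}
\begin{proof}
The sides of $p$ have no endpoints, so $a<_{\ex}f<_{\ex}b$ whenever $a<p<b$. Take a function $g_0$ with germ in $U_0$. We choose $T_0<T_1<\cdots$ with $T_j\ge j$ and functions $g_1,g_2,\dots$ recursively. The function $g_{j+1}$ comes from $g_j$ and $T_j$ by (R1), with germ below $p$ for even $j$ and above $p$ for odd $j$. We then take $T_{j+1}$ so large that (R1) applies to $g_{j+1}$ and $(-1)^j(f-g_{j+1})(T_{j+1})>0$.

Let $g$ be the function that equals $g_j$ on $(-\infty,T_j]$ for all $j$. Then $g$ crosses $f$. On $[T_j,T_{j+1})$ it satisfies $\Sigma_0,\dots,\Sigma_j$, so (R2) applies.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $b\in K$ be a center of $p$, with $s$ and $q$ as before. If there is a route through $q^\dagger$ over $K$, then there is one through $p$.
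\end{lemma}
\begin{proof}
Let $(U_j,\Sigma_j)$ be a route through $q^\dagger$. Put $U_j^*:=\{b+sz:z\in M^>,\ z^\dagger\in U_j\}$. Say that $g$ satisfies $\Sigma_j^*$ at $t$ if $z:=s(g-b)$ is positive and $\Cc^1$ near $t$, and $z^\dagger$ satisfies $\Sigma_j$ at $t$.

Let $g=b+sz$ have its germ in $U_j^*$. For large $T$, apply (R1) to $z^\dagger$ and the appropriate side of $q^\dagger$, and call the resulting function $e$. Put $\tilde z:=z$ on $(-\infty,T]$ and $\tilde z(t):=z(T)\exp\int_T^te$ for $t\ge T$. This formula also holds on $[T-1,T]$, and the germ of $\tilde z$ lies in $M^>$. So $b+s\tilde z$ verifies (R1) for $(U_j^*,\Sigma_j^*)$. Property (R2) holds because $z$ lies in every d-maximal Hardy field containing $z^\dagger$.
\end{proof}

\subsection*{Blending}
Fix a smooth $\sigma\colon\R\to[0,1]$ with $\sigma=0$ on $(-\infty,1]$ and $\sigma=1$ on $[2,\infty)$. Let $\ell\in M$ with $\ell>\R$, let $\delta$ be the derivation $h\mapsto h'/\ell'$, and let $w_-,w_+$ be functions with germs in $\Oo$. For large $T$ we define their \emph{blend} $w_T$ by
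$$w_T:=w_-\ \text{ on }(-\infty,T],\qquad w_T:=w_-+\sigma\big(\ell-\ell(T)\big)\cdot(w_+-w_-)\ \text{ on }[T,\infty).$$
Then $w_T$ lies pointwise between $w_-$ and $w_+$, equals $w_-$ near $T$, and has the same germ as $w_+$.

\begin{lemma}\label{lem:blend}
Fix $k$. For large $T$, the function $w_T$ is $\Cc^k$ on $(T-1,\infty)$. As $T\to\infty$, the number $\sup_{t\ge T}|\delta^kw_T(t)|$ stays bounded, and it tends to $0$ if $w_-,w_+\prec1$.
\end{lemma}
\begin{proof}
We have $\delta^i\sigma(\ell-\ell(T))=\sigma^{(i)}(\ell-\ell(T))$, which is bounded independently of $T$. Also $\delta^iw_\pm\prec1$ for $i\ge1$, by \eqref{eq:int}. Now use the Leibniz rule.
\end{proof}

\begin{lemma}\label{lem:route1}
If $p$ has no center, then there is a route through $p$ over $K$.
\end{lemma}
\begin{proof}
List the nonzero elements of $K\{Y\}$ as $P_0,P_1,\dots$, with $P_j$ of order at most $j$. Say that $g$ satisfies $\Sigma_j$ at $t$ if $g$ is $\Cc^j$ near $t$ and $P_j(g)(t)\ne0$. Then (R2) holds. Given $j$, take $a,\fm,\ell,R$ as in Lemma~\ref{lem:nocenter} for $P:=P_0\cdots P_j$, and let $U_j$ be an interval around $p$ contained in $a+\fm\Oo$.

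Let $g$ have its germ in $U_j$, and take $h\in U_j\cap U_{j+1}$ on the chosen side of $p$. Let $w_T$ be the blend of $(g-a)/\fm$ and $(h-a)/\fm$. Put $\tilde g:=a+\fm w_T$ on $[T,\infty)$ and $\tilde g:=g$ elsewhere, so $\tilde g$ has germ $h$. For large $T$ we have
$$P(\tilde g)\ =\ P(a)\big(1+R(w_T,\dots,\delta^jw_T)\big)\quad\text{on }[T,\infty).$$
The coefficients of $R$ tend to $0$, so by Lemma~\ref{lem:blend} the right side has no zero on $[T,\infty)$ if $T$ is large. This proves (R1).
\end{proof}

\subsection*{Boxes}
\emph{In this subsection $p$ has a regular resolution.} An \emph{$n$-box} is a triple $B=(c,d,\epsilon)$ with $c,d\in M^>$, $c<q_n<d$, and $\epsilon\in\R^>$. A function $g$ \emph{lies in $B$ at $t$} if $g$ is $\Cc^{n+1}$ near $t$, the functions $z_0,\dots,z_{n+1}$ of \eqref{eq:coord} are defined near $t$, and
$$c\le z_n\le d,\qquad|z_{n+1}|\le\epsilon z_n\qquad\text{at }t.$$
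By Corollary~\ref{cor:near}(i), each $h\in M$ near $p$ eventually lies in $B$. An $n$-box $(c_1,d_1,\epsilon_1)$ \emph{refines} $B$ if $c\le c_1$, $d_1\le d$, and $\epsilon_1\le\epsilon$. Finitely many $n$-boxes have a common refinement. The next lemma lets us control all levels from the top one.

\begin{lemma}\label{lem:prop}
For each $n$-box $B$ there is an $(n+1)$-box $B^+$ such that for all large $T$ the following holds. Every function that lies in $B$ at $T$, and in $B^+$ at each $t\ge T$, lies in $B$ at each $t\ge T$.
\end{lemma}
\begin{proof}
Let $B=(c,d,\epsilon)$, and let $\mu$ be any of $c/z_n$, $z_n/d$, $z_{n+1}/z_n$. It suffices to find $B^+$ and $T_0$ such that $\mu^\dagger(t)<0$ whenever $t\ge T_0$ and $g$ lies in $B^+$ at $t$. By \eqref{eq:coord},
$$\mu^\dagger\ =\ e+\kappa z_{n+1}+\kappa'z_{n+2},$$
where $e\in M$, $\kappa\in\{\pm1\}$, and $\kappa'\in\{0,\pm1\}$ do not depend on $g$. Choose $B^+=(c^+,d^+,\frac13)$ such that for each of the three elements $e$,
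$$3|e|\le c^+\ \text{ if }|e|<q_{n+1},\qquad3d^+\le|e|\ \text{ if }|e|>q_{n+1}.$$
For large $t$ and any $g$ lying in $B^+$ at $t$, the number $\mu^\dagger(t)$ then has the sign of $\kappa$ in the first case, and that of $e$ in the second. So this sign depends on neither $g$ nor $t$. To find it, take for $g$ an element of $M$ near $p$. Then $0<\mu\prec1$ by Corollary~\ref{cor:near}(i), so $\mu^\dagger<0$.
\end{proof}

\begin{lemma}\label{lem:route2}
There is a route through $p$ over $K$.
\end{lemma}
\begin{proof}
We enlarge $K$ so that for each $n$ it contains $b_n$, $\alpha_n$, and an element above $q_n$. List the boxes $(c,d,\epsilon)$ with $c,d\in K$ and $\epsilon\in\Q$ as $B_0,B_1,\dots$, such that $B_j$ is an $n$-box with $n\le j$. Let $\Sigma_j$ be the condition of lying in $B_j$.

We first prove (R2). Let $g$ satisfy each $\Sigma_j$ eventually. Then $g$ and the $z_n$ have germs in $\Cc^{<\infty}$, and $z_n\ge\alpha_n$ and $z_{n+1}\prec z_n$ for all $n$. For $e\in K$ we have $e\prec z_n$ if $|e|<q_n$, and $e\succ z_n$ otherwise. Consider
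$$\mu\ =\ c\,z_i^{\nu_i}\cdots z_n^{\nu_n}\qquad(c\in K^\times,\ \nu_i,\dots,\nu_n\in\Z,\ \nu_i\ne0).$$
By \eqref{eq:coord} we have $\mu^\dagger=e+\zeta$ with $e\in K$ and $\zeta\sim\pm\nu_iz_{i+1}$. Either $e\prec\zeta$ or $e\succ\zeta$. So $\mu^\dagger$ eventually has constant sign, and $\mu^\dagger\succeq\alpha_{i+1}$. As $\alpha_{i+1}$ is not integrable, $\mu\prec1$ or $\mu\succ1$.

Hence every nonzero polynomial over $K$, evaluated at $z_0,z_1,\dots$, has one term that strictly dominates the others, and so its value is a unit of $\Cc$. By \eqref{eq:coord} the ring $K[z_0,z_1,\dots]$ is closed under differentiation. Its fraction field is therefore a Hardy field, equal to $K\langle g\rangle$, of infinite transcendence degree over $K$. This proves (R2).

Next fix $j$. Choose $i$-boxes $B^i$ for $i=0,\dots,j$, such that $B^i$ refines each $i$-box among $B_0,\dots,B_j$, and $B^{i+1}$ refines $(B^i)^+$ for $i<j$. Let $U_j$ be an interval around $p$ such that each $h\in U_j$ eventually lies in $B^0,\dots,B^j$ and has $z_j(h)\succ\alpha_j$.

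To prove (R1), let $g$ have its germ in $U_j$, and write $B^j=(c,d,\epsilon)$. Corollary~\ref{cor:near}(ii) gives $\theta\in[c,d]$ with $\theta\succ\alpha_j$ such that each $h\in M$ with $z_j(h)=\theta$ lies in $U_{j+1}$, on the chosen side of $p$. Take $\ell\in M$ with $\ell'=\alpha_j$, so $\ell>\R$. Let $w_T$ be the blend of $\alpha_j/z_j(g)$ and $\alpha_j/\theta$; both of these are $\prec1$. For large $T$, define on $(T-1,\infty)$
$$\tilde z_j:=\alpha_j/w_T,\qquad\tilde z_i(t):=z_i(g)(T)\exp\int_T^t(b_{i+1}+s_{i+1}\tilde z_{i+1})\quad(i=j-1,\dots,0).$$
Put $\tilde g:=b_0+s_0\tilde z_0$ on $[T,\infty)$ and $\tilde g:=g$ elsewhere. Then $\tilde g=g$ near $T$, and for large $T$ the function $\tilde g$ is $\Cc^{j+1}$ on $(T-1,\infty)$, with $z_i(\tilde g)=\tilde z_i>0$ for $i\le j$. The germ $h$ of $\tilde g$ lies in $M$ and has $z_j(h)=\theta$. So $h$ lies in $U_{j+1}$, on the chosen side.

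For large $T$ we have $c\le\tilde z_j\le d$ on $[T,\infty)$, since $\tilde z_j$ lies between $z_j(g)$ and $\theta$. By \eqref{eq:ratio} and Lemma~\ref{lem:blend} we also have there
$$|z_{j+1}(\tilde g)|/\tilde z_j\ =\ |\beta_jw_T-\delta w_T|\ \le\ \epsilon.$$
Thus $\tilde g$ lies in $B^j$ at each $t\ge T$. At $T$ it lies in all $B^i$, because $g$ does. By Lemma~\ref{lem:prop} and downward induction on $i$, it lies in all $B^i$ at each $t\ge T$. So it satisfies $\Sigma_0,\dots,\Sigma_j$ there.
\end{proof}

\noindent
We now drop the assumption on $p$.

\begin{prop}\label{prop:route}
For every cut $p$ in $M$ there is a route through $p$ over $K$.
\end{prop}
\begin{proof}
Take a resolution of $p$, and enlarge $K$ to contain its centers. If it stops at $p_n$, then Lemma~\ref{lem:route1} applies to $p_n$. If it is infinite, then Lemma~\ref{lem:route2} applies to $p_1$. In both cases Lemma~\ref{lem:lift} leads back to $p$.
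\end{proof}

\section{Comparability and Inversion}\label{sec:A}

\noindent
Theorem~A is the case $H=\Q$ of the following result.

\begin{theorem}\label{thm:A}
Let $H$ be a countable Hardy field and $f\in\Cc$. Then $f\in\Ex(H)$ iff no $H$-hardian germ crosses $f$. If $H$ is analytic, then this is also equivalent to: no analytic $H$-hardian germ crosses $f$.
\end{theorem}
\begin{proof}
A germ in $\Ex(H)$ shares a Hardy field with each $H$-hardian germ, and so is not crossed by it. Conversely, suppose no $H$-hardian germ crosses $f$, and $f\notin M$ for some maximal Hardy field $M\supseteq H$. Then the sets $\{a\in M:a\le f\}$ and $\{b\in M:f\le b\}$ partition $M$. Both are nonempty, since $M$ is unbounded. If the first had a largest element $a$, then $0\le f-a\le\epsilon$ for all $\epsilon\in M^>$, and so $f=a$ by Lemma~\ref{lem:unb}. Likewise the second has no least element. So we have a cut. Proposition~\ref{prop:route} and Lemma~\ref{lem:fusion} now give an $H$-hardian germ that crosses $f$, a contradiction.

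Finally, let $H$ be analytic and suppose an $H$-hardian $g$ crosses $f$. If $g$ is d-algebraic over $H$, then $g$ is analytic by Theorem~\ref{thm:mhf}(ii). Otherwise use Corollary~\ref{cor:ancross}.
\end{proof}

\noindent
In particular $\Ex^\omega\subseteq\Ex$, which recovers \cite[Theorem~A]{RDC}.

A hardian germ $g>\R$ has a compositional inverse $g^{\inv}\in\Cc^{<\infty}$. If $F$ is a Hardy field containing $g$, then $F\circ g^{\inv}$ is a Hardy field, since $(h\circ g^{\inv})'=(h'/g')\circ g^{\inv}$ for $h\in F$. Taking $F\ni x$ gives the known fact that $g^{\inv}$ is hardian \cite{B81}.

\begin{cor}
If $f\in\Ex$ and $f>\R$, then $f^{\inv}\in\Ex$. The set of such $f$ is a group under composition.
\end{cor}
\begin{proof}
Let $g$ be hardian. If $g$ does not tend to $+\infty$, then $g\le f^{\inv}$. Otherwise $g^{\inv}$ is hardian and so comparable with $f$; hence $g$ is comparable with $f^{\inv}$. Thus $f^{\inv}\in\Ex$ by Theorem~\ref{thm:A}.

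For completeness we recall why $h\circ f\in\Ex$ for $h\in\Ex$. Let $M$ be a maximal Hardy field, and extend $M\circ f^{\inv}$ to a maximal Hardy field $N$. Then $f^{\inv}\in N$, so $N\circ f$ is a Hardy field containing $M$. Hence $h\circ f\in N\circ f=M$.
\end{proof}

\section{The Perfect Hull of an Unbounded Hardy Field}\label{sec:B}

\subsection*{The closure}
For an unbounded Hardy field $H$, let $\overline H$ be the set of $f\in\Cc$ such that for each $\epsilon\in H^>$ there is an $h\in H$ with $|f-h|\le\epsilon$. Although this definition does not mention derivatives, we have:

\begin{prop}\label{prop:closure}
If $H$ is unbounded, then $\overline H$ is a Hardy field and $\overline H\subseteq\Ex(H)$.
\end{prop}
\begin{proof}
Clearly $\overline H$ is a ring. Let $0\ne f\in\overline H$. Lemma~\ref{lem:unb} gives $\epsilon\in H^>$ such that $|f|\le3\epsilon$ fails. Take $h\in H$ with $|f-h|\le\epsilon$. Then $|h|\le2\epsilon$ fails, so $|h|>2\epsilon$ and $|f|\ge\epsilon$. It follows that $1/f\in\overline H$. So $\overline H$ is a field.

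Next we show that each $f\in\overline H$ lies in $\Cc^1$, with $f'\in\overline H$. Let $\epsilon\in H^>$, $\epsilon\prec1$. After subtracting an element of $H$ from $f$, we have $|f|\le\epsilon^2$, and it suffices to show that $f\in\Cc^1$ and $|f'|\le\epsilon$. For each $\eta\in H$ with $0<\eta\le\epsilon^2$, take $h_\eta\in H$ with $|f-h_\eta|\le\eta$. Then $h_\eta\preceq\epsilon^2$, so by \eqref{eq:int} and \eqref{eq:hop},
$$|f-h_\eta|\le\eta,\qquad|h_\eta'|\le\epsilon,\qquad|h_\eta''|\le1.$$
Fix representatives. Let $\Delta_n$ be the set of $\eta$ such that on $[n,\infty)$ the function $\eta$ is positive and decreasing, $h_\eta$ is $\Cc^2$, and these three inequalities hold. Each $\eta$ lies in $\Delta_n$ for all large $n$. Put $c_n:=\inf\{\eta(n):\eta\in\Delta_n\}\in[0,\infty]$.

If all $c_n$ are positive, take a continuous $u>0$ with $u\le c_{n+1}$ on $[n,n+1]$ for all $n$. Then $u\le\eta$ eventually, for each $\eta$, contradicting Lemma~\ref{lem:unb}. So $c_n=0$ for some $n$, and we get $\eta_j\in\Delta_n$ with $h_{\eta_j}\to f$ uniformly on $[n,\infty)$. By Arzel\`a--Ascoli a subsequence of $(h_{\eta_j}')$ converges locally uniformly there. Hence $f$ is $\Cc^1$ on $(n,\infty)$, with $|f'|\le\epsilon$.

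Thus $\overline H$ is a Hardy field. If $M\supseteq H$ is a maximal Hardy field, then $H$ is cofinal in $M$, so $\overline H\subseteq\overline M$. But $\overline M=M$ by maximality.
\end{proof}

\subsection*{A Hensel lemma for d-perfect Hardy fields}
These fields need not have the intermediate value property of Theorem~\ref{thm:mhf}(i). But a sufficiently small zero is unique as a germ, and so it belongs to them.

\begin{prop}\label{prop:hensel}
Let $F$ be d-perfect, let $A,\phi\in F^>$ with $A\succeq1$ and $\phi'\succ A^2$, and put $\eta:=\ex^{-\phi}$. Let $Q\in F\{Y\}$ have order at most $n$, and let $a_k$ be the coefficient of $Y^{(k)}$ in $Q$. Suppose all coefficients of $Q$ are $\preceq A$, and
$$a_n\succeq1/A,\qquad Q(0)\prec\eta/A.$$
Then $Q(u)=0$ for some $u\in F$ with $|u|<\eta$.
\end{prop}
\begin{proof}
We have $\eta\prec1$. Also $\phi''\prec(\phi')^2$, since $(1/\phi')'\prec1$. By induction and \eqref{eq:hop} this gives $\eta^{(k)}\sim(-\phi')^k\eta$, and hence
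\begin{equation}\label{eq:eta}
A^2\eta^{(k)}\ \prec\ \eta^{(k+1)}\ \prec\ 1\qquad\text{for all }k.
\end{equation}
So each term of $Q(\pm\eta)$ other than $\pm a_n\eta^{(n)}$ is $\prec\eta^{(n)}/A$, and $Q(\pm\eta)\sim\pm a_n\eta^{(n)}$. By Theorem~\ref{thm:mhf}(i), each d-maximal $M\supseteq F$ contains a zero $u$ of $Q$ with $|u|<\eta$. By \eqref{eq:hop} we have $u^{(k)}\preceq\eta^{(k)}$ for all $k$. As $F$ is d-perfect, it remains to show that $u$ does not depend on $M$.

Let $u_1,u_2$ be two such germs, and $w:=u_1-u_2$. Telescoping each monomial gives
$$0\ =\ Q(u_1)-Q(u_2)\ =\ \sum_{k\le n}b_kw^{(k)},\qquad b_k\in\Cc,\quad b_k-a_k\preceq A\eta^{(n)}\prec1/A.$$
So $b_k\preceq A$ and $b_n\sim a_n$. If $n=0$, then $w=0$. Let $n\ge1$ and $N:=\sum_{k<n}(w^{(k)})^2$. Solving for $w^{(n)}$ shows $N'\preceq A^2N$, and so $N'\ge-\phi'N$. Thus $N\ex^\phi$ is nonnegative and eventually nondecreasing. But
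$$N\ex^\phi\ \preceq\ (\eta^{(n-1)})^2/\eta\ \asymp\ \eta^{(2n-2)}\ \prec\ 1.$$
Hence $N=0$, and $w=0$.
\end{proof}

\subsection*{A dichotomy}
Over an unbounded Hardy field, a germ either can be perturbed or is a limit of d-algebraic germs:

\begin{lemma}\label{lem:dich}
Let $H$ be unbounded, let $F\supseteq H$ be d-perfect, and let $f\in F$. Then one of the following holds.
\begin{enumerate}
\item[\textup{(a)}] There is an $\epsilon\prec1$ in $H^>$ such that $f+u$ is $H$-hardian and d-transcendental over $H$, for every $u\in\Cc^{<\infty}$ with $u^{(k)}\preceq\epsilon$ for all $k$.
\item[\textup{(b)}] For each $\epsilon\in H^>$ there is a $g\in F$, d-algebraic over $H$, with $|f-g|\le\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $P\in H\{Y\}$, let $\|P\|\in H$ be the largest absolute value of a coefficient of $P$. Let $V_{n,m}$ be the set of $P$ of order at most $n$ and degree at most $m$. Since $H$ is cofinal in $F$, there is $A_{n,m}\ge1$ in $H$ such that for $P\in V_{n,m}$ all coefficients of $P(f+Y)$ are $\preceq A_{n,m}\|P\|$. Call $V\subseteq H\{Y\}$ \emph{good} if there is a $\theta\in H^>$ with $P(f)\succeq\theta\|P\|$ for all $P\in V$.

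Suppose each $V_{n,m}$ is good, with witness $\theta_{n,m}$. Lemma~\ref{lem:unb} gives $\epsilon\prec1$ in $H^>$ with $\epsilon\prec\theta_{n,m}/A_{n,m}$ for all $n,m$. For $u$ as in (a) and nonzero $P\in V_{n,m}$ we get
$$P(f+u)-P(f)\ \preceq\ A_{n,m}\|P\|\epsilon\ \prec\ P(f).$$
So (a) holds.

Otherwise, let $(n,m)$ be lexicographically least such that $V_{n,m}$ is not good. Then $m\ge1$. Put $A_0:=A_{n,m}$, and let $W$ be the set of $P\in V_{n,m}$ in which $Y^{(n)}$ does not occur. Then $W\cup V_{n,m-1}$ is good, with a witness $\theta\le1$. Put $A:=A_0/\theta^2$. Given $\epsilon\in H^>$, take $\phi\in F^>$ with $\phi'\succ A^2$ and $\eta:=\ex^{-\phi}\le\epsilon$. Since $V_{n,m}$ is not good, it contains a $P$ with $\|P\|=1$ and $P(f)\prec\eta/A$. In particular $P(f)\prec\theta$.

Write $P=P_0+P_1$ with $P_0\in W$ and $P_1$ divisible by $Y^{(n)}$. If $\|P_1\|<1$, then $\|P_0\|=1$, so $P_1(f)\sim-P_0(f)\succeq\theta$. Thus in any case $\|P_1\|\succeq\theta/A_0$. The separant $S:=\partial P/\partial Y^{(n)}$ lies in $V_{n,m-1}$ and has $\|S\|\ge\|P_1\|$, so $S(f)\succeq1/A$. Now $S(f)$ is the coefficient of $Y^{(n)}$ in $Q:=P(f+Y)$. Proposition~\ref{prop:hensel} therefore gives $u\in F$ with $|u|<\epsilon$ and $P(f+u)=0$. So (b) holds.
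\end{proof}

\begin{theorem}\label{thm:B}
If $H\subseteq\Cc^r$ is unbounded, then $\Ex^r(H)=\overline{\Dx(H)}\cap\Cc^r$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:closure} gives $\overline{\Dx(H)}\subseteq\Ex(\Dx(H))=\Ex(H)$. Let $M\supseteq H$ be $\Cc^r$-maximal, and let $N\supseteq M$ be a maximal Hardy field. Then $N\cap\Cc^r=M$. Hence $\Ex(H)\cap\Cc^r\subseteq\Ex^r(H)$, which gives one inclusion.

For the other, let $f\in F:=\Ex^r(H)$. As an intersection of d-maximal Hardy fields, $F$ is d-perfect, so Lemma~\ref{lem:dich} applies. Suppose (a) holds, with witness $\epsilon$. Take $\eta\in H^>$ with $\eta\le\epsilon^k$ for all $k$, and put $u:=\eta\sin x\in\Cc^r$. By \eqref{eq:pow} we have $u^{(k)}\preceq\epsilon$ for all $k$, so $f+u$ is $H$-hardian. A $\Cc^r$-maximal extension of $H\langle f+u\rangle$ contains $f$, hence $u$, which is absurd. So (b) holds. The germs $g$ in (b) lie in $\Dx(H)$ by Proposition~\ref{prop:rdc}, and thus $f\in\overline{\Dx(H)}$.
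\end{proof}

\noindent
This proves Theorem~B for unbounded $H$. For bounded $H$, part (ii) of Theorem~B is contained in Proposition~\ref{prop:rdc}. We add one more consequence. That a maximal analytic Hardy field is dense in its Hardy field extensions is \cite[Theorem~B]{AvdD}; Lemma~\ref{lem:dich} gives another proof.

\begin{cor}
A maximal analytic or maximal smooth Hardy field $H$ lies in exactly one maximal Hardy field, namely $\overline H$.
\end{cor}
\begin{proof}
Let $M\supseteq H$ be a maximal Hardy field and $f\in M$. In case (a) of Lemma~\ref{lem:dich}, Theorem~\ref{thm:whitney} gives an analytic $H$-hardian germ outside $H$, which is impossible. So (b) holds, and $f\in\overline H$ since $H$ is d-maximal. Thus $M\subseteq\overline H\subseteq\Ex(H)\subseteq M$.
\end{proof}

\section{Large Perfect Hulls}\label{sec:C}

\noindent
We use \cite[Theorem~A]{fgh}: if $A<B$ are countable subsets of a maximal Hardy field $M$, then $A<h<B$ for some $h\in M$.

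\begin{lemma}\label{lem:step}
Let $L_0$ be a bounded Hardy field, $S\subseteq L_0$, and $\phi\in\Cc$ with $\phi\ge1$. There are analytic germs $g_f$ \textup{(}$f\in S$\textup{)} that are d-algebraically independent over $L_0$, generate a bounded Hardy field over $L_0$, and satisfy $0<g_f-f\le1/\phi$.
\end{lemma}
\begin{proof}
We arrange $x\in L_0$. Lemma~\ref{lem:bdd} gives bounded Hardy fields $L_{n+1}=L_n\langle y_n\rangle$, with $y_n>L_n$ d-transcendental over $L_n$ and $y_0\ge2\phi$. Their union $L$ is bounded. Since $|S|\le\mathfrak c$, there are infinite sets $X_f\subseteq\N$ ($f\in S$) with pairwise finite intersections. Put
$$h_{f,n}\ :=\ f+\sum_{k\in X_f,\ k<n}1/y_k\ \in\ L_n.$$
In a maximal Hardy field containing $L$, take $h_f$ with $h_{f,n}<h_f<h_{f,n}+2/y_n$ for all $n$. Then $h_f-h_{f,n}$ is negligible for $L_n$. Take an analytic $g_f$ with $g_f-h_f$ negligible for $L$. Then $g_f-h_{f,n}$ is negligible for $L_n$, for all $n$. In particular $g_f-f\sim1/y_k$ for $k=\min X_f$, which gives the required inequalities.

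Let $f_1,\dots,f_m\in S$ be distinct, and let $P\in L_j\{Y_1,\dots,Y_m\}$ be nonzero. Take $n$ so large that each $X_{f_i}$ has an element of $[j,n)$ lying in none of the other $m-1$ sets. The $1/y_k$ with $j\le k<n$ are d-algebraically independent over $L_j$, and hence so are $h_{f_1,n},\dots,h_{f_m,n}$. By Lemma~\ref{lem:pert},
$$P(g_{f_1},\dots,g_{f_m})\ \sim\ P(h_{f_1,n},\dots,h_{f_m,n})\ \in\ L^\times.$$
So the $g_f$ are d-algebraically independent over $L$, and generate a Hardy field in which $L$ is cofinal.
\end{proof}

\begin{theorem}\label{thm:C}
Let $F$ be a bounded Hardy field. There is an unbounded analytic Hardy field $H$ of cardinality $\max(|F|,\mathfrak b)$ with $F\subseteq\overline H\subseteq\Ex(H)$, such that every element of $F$ that is d-transcendental over $\Q$ is d-transcendental over $H$.
\end{theorem}
\begin{proof}
Take an unbounded family $(\phi_\alpha)_{\alpha<\mathfrak b}$ in $\Cc$. We build an increasing chain of bounded Hardy fields $F_\alpha$ ($\alpha<\mathfrak b$), starting with $F_0:=F$ and taking unions at limit stages. Given $F_\alpha$, apply Lemma~\ref{lem:step} with $L_0:=F_\alpha$, $S:=F$, and an upper bound $\phi$ of $F_\alpha\cup\{\phi_\alpha\}$. Let $F_{\alpha+1}$ be generated over $F_\alpha$ by the resulting germs $g_{\alpha,f}$.

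Let $H$ be the analytic Hardy field generated over $\Q$ by all $g_{\alpha,f}$. It is unbounded, since $1/g_{\alpha,0}\ge\phi_\alpha$, and has the stated cardinality. Each $\epsilon\in H^>$ lies in some $F_\alpha$, and then $|f-g_{\alpha,f}|\le\epsilon$ for all $f\in F$. So $F\subseteq\overline H$. The last claim holds because the $g_{\alpha,f}$ are d-algebraically independent over $F$.
\end{proof}

\noindent
We need some negligible germs of prescribed regularity. Given a bounded Hardy field $L$, take a continuous $\epsilon>0$ with $\epsilon\prec h$ for all $h\in L^\times$. Let $u_n\neq0$ be a $\Cc^n$-function with support in $(n,n+1)$ and $|u_n^{(k)}|\le\epsilon$ for $k\le n$. Then $u:=\sum_nu_n$ is negligible for $L$. If all $u_n$ are smooth, then $u\in\Cc^\infty\setminus\Cc^\omega$. If no $u_n$ is smooth, then $u\notin\Cc^\infty$. If each $u_n$ changes sign, then $u$ crosses $0$. We can now finish the proof of Theorem~C.

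\begin{cor}\label{cor:strict}
There is an analytic Hardy field $H$ of cardinality $\mathfrak b$ with
$$\Dx(H)\ \subsetneq\ \Ex^\omega(H)\ \subsetneq\ \Ex^\infty(H)\ \subsetneq\ \Ex(H).$$
No maximal analytic extension of $H$ is maximal smooth, and no maximal smooth extension of $H$ is a maximal Hardy field.
\end{cor}
\begin{proof}
Lemma~\ref{lem:bdd} gives an analytic Hardy field $L=\Q\langle y_1,y_2,y_3\rangle$ with $y_1,y_2,y_3$ d-algebraically independent over $\Q$. Take $u\in\Cc^\infty\setminus\Cc^\omega$ and $u^*\in\Cc^{<\infty}\setminus\Cc^\infty$, both negligible for $L$. By Lemma~\ref{lem:pert}, $F:=\Q\langle y_1,y_2+u,y_3+u^*\rangle$ is a countable Hardy field. Take $H$ as in Theorem~\ref{thm:C}. By Theorem~B(ii), the three generators of $F$ witness the three strict inclusions. The last two generators are hardian over every Hardy field extension of $H$, which gives the remaining claims.
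\end{proof}

\noindent
The cardinality here is optimal: a Hardy field with fewer than $\mathfrak b$ elements is bounded, so Proposition~\ref{prop:rdc} applies to it. The introduction of \cite{AvdD} also asks whether a maximal analytic Hardy field can ever be a maximal Hardy field. It can, if we assume for instance the Continuum Hypothesis:

\begin{prop}\label{prop:ch}
If $\mathfrak b=\mathfrak c$, then some maximal Hardy field is analytic.
\end{prop}
\begin{proof}
List $\Cc^{<\infty}\setminus\Cc^\omega$ as $(f_\alpha)_{\alpha<\mathfrak c}$. We build a chain of bounded analytic Hardy fields $H_\alpha$ such that $f_\alpha$ is not $H_{\alpha+1}$-hardian, starting with $H_0:=\Q$ and taking unions at limit stages. If $f_\alpha$ is not $H_\alpha$-hardian, put $H_{\alpha+1}:=H_\alpha$. Otherwise $f_\alpha$ is d-transcendental over $H_\alpha$, by Theorem~\ref{thm:mhf}(ii). Take $u$ negligible for $H_\alpha\langle f_\alpha\rangle$ and crossing $0$. By Lemma~\ref{lem:pert}, Corollary~\ref{cor:ancross} applies to $f_\alpha+u$, and gives an analytic $H_\alpha$-hardian $g$ that crosses $f_\alpha$. Put $H_{\alpha+1}:=H_\alpha\langle g\rangle$. Every maximal Hardy field containing $\bigcup_\alpha H_\alpha$ is analytic.
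\end{proof}

\begin{questions}
We do not know whether Theorem~\ref{thm:A} holds for uncountable $H$. For maximal $H$ it would say that $H$ is a maximal totally ordered subset of $\Cc$. We also do not know whether the hypothesis $\mathfrak b=\mathfrak c$ in Proposition~\ref{prop:ch} can be dropped.
\end{questions}

\end{document}
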